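\documentclass[preprint,nofootinbib]{revtex4-1}

\usepackage{amsmath}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\weff}{\omega_{\rm eff}}

\begin{document}

\title{Late-times equation of state and final fate of the universe in polynomial nonlocal gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the late-times behavior of an infinite class of nonlocal theories of gravity. It contains the $RR$, $\Box^{-n}R$ and $R\Box^{-n}R$ models, and every Lagrangian obtained from $-\Box^{-1}R$ by products and repeated applications of $-\Box^{-1}$, with positive couplings. With vanishing initial conditions for the nonlocal fields, we prove that every expanding Bianchi I--VIII universe filled with dust and radiation expands for infinitely many e-folds $N$, isotropizes, and has $\weff\to-1$. Nothing is assumed about the expansion history. For nonpolynomial couplings we give a necessary and sufficient condition for this limit. In all the polynomial models $1+\weff$ is eventually negative and of order $1/N$, and the degree of the Lagrangian in $\Box^{-1}R$ decides whether the universe ends at a finite time. For any combination of the terms $\Box^{-n}R$ and $R\Box^{-n}R$, $N(1+\weff)$ converges to $-1$, $-7/12$ or $-1/2$. Among these terms only $R\Box^{-2}R$ produces a big rip.
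\end{abstract}

\maketitle

\section{Introduction}

The accelerated expansion of the universe \cite{Riess,Perlmutter} may be due to a cosmological constant, or it may signal that General Relativity changes at large distances. One way to realize the second possibility is to add to the Einstein-Hilbert Lagrangian terms containing the inverse of the d'Alembert operator. Examples are the Deser-Woodard (DW) model \cite{DW}, the $RR$ model of Maggiore and Mancarella \cite{MM,Belgacem}, the $\Box^{-1}R$ model \cite{VAAS}, and the families $\Box^{-n}R$ \cite{ABN} and $R\Box^{-n}R$ \cite{Zhang}.

Several of these theories seem to share the same future. In Ref.~\cite{DM} the late-times scale factor of the $RR$ model is found perturbatively, and it has a big rip, i.e.\ it diverges at a finite time \cite{Caldwell}. A phase-space analysis of this model is made in Ref.~\cite{Nersisyan}, and it has recently been used in a comparison with DESI data \cite{Amendola26}. For non-negative initial values of the auxiliary field $U=-\Box^{-1}R$, the numerical solutions have an effective equation of state $\weff\to-1$ and a divergent Hubble factor. In Ref.~\cite{Zhang} the limit $\weff\to-1$ is seen numerically for $R\Box^{-n}R$ with $n=2,4,6,8$, and it is remarked that the phantom behavior would generally imply a singularity at a finite time.

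Giani and Piattella \cite{GP}, building on Ref.~\cite{GMP}, gave an analytical argument for $\weff\to-1$ in the $RR$, $\Box^{-1}R$ and $\Box^{-2}R$ models on a flat FLRW background, and suggested that the agreement is not accidental. Their argument assumes that $R\geq0$ at all times and that the solution exists for all values of the scale factor. It also drops the matter sources, and it neglects the derivative of the effective Planck mass against the effective Planck mass itself, although both tend to zero.

In this work we prove the universality suggested in Ref.~\cite{GP}, without these assumptions, for an infinite class of theories and for all Bianchi types except IX (Theorem~\ref{th1}). We then find the rate of convergence, and decide for every polynomial model whether the lifetime of the universe is finite (Theorem~\ref{th2}). Finally, we consider
\begin{equation}\label{FF}
\mathcal{L}=R-\sum_{n\geq1}c_n(-\Box)^{-n}R-\sum_{n\geq2}b_n\,R(-\Box)^{-n}R\;,\qquad b_n,c_n\geq0\;,
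\end{equation}
where the sums are finite and not all the coefficients vanish. We show (Theorem~\ref{th3}) that, after $N$ e-folds,
\begin{equation}\label{main}
\weff=-1-\frac{2\alpha}{3N}+o\!\left(\frac1N\right),\qquad
\alpha=\begin{cases}
3/2 & \text{if } b_2>0\;,\\
7/8 & \text{if } b_2=0,\ b_3>0\;,\\
3/4 & \text{if } b_2=b_3=0\;.
\end{cases}
\end{equation}
For the $RR$ model this makes the big rip of Ref.~\cite{DM} rigorous. In the second and third cases there is no singularity at a finite time, and the universe has a little rip \cite{Frampton}: the Hubble factor diverges only as $t\to\infty$.

In Sec.~\ref{section2} we define the models and write their cosmological equations. In Sec.~\ref{section3} we prove the three theorems, and in Sec.~\ref{section4} we discuss them.

\section{The nonlocal models}\label{section2}

We set $8\pi G=1$, use the signature $(-+++)$, and write the gravitational action as $\frac12\int\sqrt{-g}\,\mathcal{L}$. We define $\cG\equiv-\Box^{-1}$ and $U\equiv\cG R$.

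\subsection{The general class}

An expression built from $U$ by products and applications of $\cG$ can be drawn as a tree, with a factor $\cG$ on each edge and a function of $U$ on each vertex. We therefore take a finite collection of finite trees, and give each vertex $v$ a weight $w_v(U)$. We write $u\sim v$ for adjacent vertices. For every ordered pair of adjacent vertices we define a field
\begin{equation}\label{xdef}
x_{vu}=\cG S_{vu}\;,\qquad S_{vu}\equiv w_v(U)\prod_{z\sim v,\ z\neq u}x_{zv}\;.
\end{equation}
Call the branch of $x_{vu}$ the part of the tree that contains $v$ when the edge $\{u,v\}$ is cut. The source $S_{vu}$ contains only fields with smaller branches, so the definition is recursive. All our inductions on the fields $x$ are on the size of the branch. We also define
\begin{equation}
\cV_v\equiv w_v(U)\prod_{z\sim v}x_{zv}\;,\qquad \cV\equiv\sum_v\cV_v\;,\qquad A\equiv\frac{\partial\cV}{\partial U}\;,
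\end{equation}
so that $\cV_v=S_{vu}x_{uv}$ for any $u\sim v$. Choosing one root $r$ in each tree, the theory is
\begin{equation}\label{Lag}
\mathcal{L}=R-\sum_{\text{roots }r}\cV_r\;.
\end{equation}

Throughout, the weights are $C^2$ functions on the real line with
\begin{equation}\label{weights}
w_v>0\;,\qquad \bar w_v\equiv dw_v/dU\geq0\qquad\text{for }U>0\;.
\end{equation}
We call the model \emph{polynomial} if each $w_v$ is a positive multiple of $U^{k_v}$, with an integer $k_v\geq0$, and each tree has a vertex with $k_v\geq1$. Its \emph{degree} is $k\equiv\max_vk_v$. For instance, $U^2\,\cG[U\,\cG U]$ has degree two, while $(\cG U)^5$ has degree one.

We localize the theory with Lagrange multipliers, as in Refs.~\cite{NO,Koivisto}. We call $1-\Phi$ the multiplier of $-\Box U-R$. If $x_{vu}$ points towards the root, the multiplier of $-\Box x_{vu}-S_{vu}$ is the opposite field $x_{uv}$. Integrating by parts gives
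\begin{equation}
\mathcal{L}=\Phi R-g^{\mu\nu}\Theta_{\mu\nu}-\cV\;,\qquad
\Theta_{\mu\nu}\equiv\partial_{(\mu}\Phi\,\partial_{\nu)}U-\sum_{\{u,v\}}\partial_{(\mu}x_{uv}\,\partial_{\nu)}x_{vu}\;,
\end{equation}
where the sum is over the edges. This does not depend on the choice of the roots. The Klein-Gordon (KG) and Einstein equations are
\begin{gather}
\Box U=-R\;,\qquad\Box\Phi=A\;,\qquad\Box x_{vu}=-S_{vu}\;,\label{KGcov}\\
\Phi G_{\mu\nu}=T_{\mu\nu}+(\nabla_\mu\nabla_\nu-g_{\mu\nu}\Box)\Phi+\Theta_{\mu\nu}-\tfrac12g_{\mu\nu}\left(\Theta^\lambda{}_\lambda+\cV\right).\label{Ein}
\end{gather}

\subsection{The $\Box^{-n}R$ and $R\Box^{-n}R$ models}

The term $\cG^nR$ is a path with $n$ vertices and a factor $U$ at one end. The term $R\,\cG^nR$ is equivalent by parts to $U\cG^{n-2}U$. This is a path with $n-1$ vertices and a factor $U$ at each end, or a single vertex $U^2$ if $n=2$. Hence the theory \eqref{FF} is polynomial, with $k=2$ if $b_2>0$ and $k=1$ otherwise. The $RR$, $\Box^{-1}R$ and $\Box^{-2}R$ models of Ref.~\cite{GP} correspond to $b_2=m^2/6$, $c_1=m^2$ and $c_2=M^4/6$ respectively.

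When the fields $x$ vanish initially together with their derivatives, they are constant multiples of $U_j\equiv\cG^{j-1}U$ and $W_j\equiv\cG^j1$. Here $U_1=U$ and $W_0=1$, and we set $W_j=0$ for $j<0$. Then
\begin{align}
\cV&=\sum_nc_n\sum_{j=1}^nU_jW_{n-j}+\sum_nb_n\sum_{j=1}^{n-1}U_jU_{n-j}\;,\label{VFF}\\
A&=\sum_nc_nW_{n-1}+2\sum_nb_nU_{n-1}\;.\label{AFF}
\end{align}

\subsection{Cosmological equations and initial conditions}

We consider a Bianchi universe of any type other than IX, with homogeneous auxiliary fields. This includes the flat and open FLRW metrics. Let $a^3$ be the spatial volume element, $H=\dot a/a$, and let a prime denote $d/dN$, with $N=\log a$. As in Ref.~\cite{GP},
\begin{equation}
\xi\equiv H'/H\;,\qquad\weff=-1-\tfrac23\xi\;.
\end{equation}
Matter consists of comoving dust, $\rho_M\propto a^{-3}$, and radiation, $\rho_R\propto a^{-4}$, so that $\rho=\rho_M+\rho_R$ and $p=\rho_R/3$. Let $\Sigma\equiv\sigma_{ij}\sigma^{ij}\geq0$ be the squared shear and $\cK\equiv-{}^{(3)}\!R$. For all these Bianchi types $\cK\geq0$ \cite{Wald}. The standard geometric identities are
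\begin{equation}\label{geom}
2G_{00}=6H^2-\Sigma-\cK\;,\qquad R=6\dot H+12H^2+\Sigma-\cK\;.
\end{equation}

We introduce
\begin{equation}
\begin{gathered}
P\equiv-\dot\Phi\;,\qquad D\equiv6H-\dot U\;,\qquad B\equiv2\rho+\Phi(\Sigma+\cK)\;,\\
Q\equiv\sum_{\{u,v\}}\dot x_{uv}\dot x_{vu}\;,\qquad E\equiv\cV-Q\;.
\end{gathered}
\end{equation}
The KG equations read
\begin{equation}\label{KG}
\frac{d}{dt}(a^3\dot U)=a^3R\;,\qquad\frac{d}{dt}(a^3P)=a^3A\;,\qquad\frac{d}{dt}(a^3\dot x_{vu})=a^3S_{vu}\;.
\end{equation}
The 0-0 component and the trace of Eq.~\eqref{Ein} are
\begin{align}
6\Phi H^2&=B+E+PD\;,\label{Fried}\\
\Phi R&=\rho_M+3A+P\dot U+Q+2\cV\;.\label{trace}
\end{align}
Together with Eq.~\eqref{geom}, they give the acceleration equation
\begin{equation}\label{acc}
2\Phi\dot H=A+Q+P(\dot U-4H)-(\rho+p)-\Phi\Sigma-\tfrac13\Phi\cK\;.
\end{equation}

At the initial time $t_i$ we take any data that satisfy the Einstein constraints and
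\begin{equation}\label{IC}
H,\ \Phi,\ \rho_M>0\;,\qquad \rho_R,\ U,\ x_{vu},\ \dot x_{vu},\ E\geq0\;,\qquad0\leq3P\leq\Phi\dot U\leq6\Phi H\;.
\end{equation}
These include the usual vanishing initial conditions, $\Phi=1$ and $\dot\Phi=U=\dot U=x_{vu}=\dot x_{vu}=0$, and also the same conditions with any $U(t_i)>0$. The couplings, the shear and the spatial curvature need not be small.

In a left-invariant frame the evolution equations form a system of ordinary differential equations. It is regular as long as $\Phi>0$ and the spatial metric is positive definite, and it preserves the constraints by the Bianchi identity. We denote by $[t_i,t_*)$ the maximal interval of existence in this domain.

\section{Late-times behavior of the models}\label{section3}

Below, $c$ and $C$ are positive constants that may depend on the solution and change from line to line. As $N\to\infty$, $f\sim g$ means that $f/g\to1$, and $f\asymp g$ means that $c\leq f/g\leq C$.

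\subsection*{General scheme}

As in Refs.~\cite{GMP,GP}, we read the signs of the auxiliary fields from their KG equations and combine them with the Friedmann equation. The argument closes, with no hypothesis on $\xi$, because of four exact identities:
\begin{align}
\frac{d}{dt}\left[a^3(\Phi\dot U-3P)\right]&=a^3\left(\rho_M+Q+2\cV\right),\label{I1}\\
\dot E&=A\dot U+6HQ\;,\label{I2}\\
\dot D+\left(3H-\frac P\Phi\right)D&=\frac{2\rho+E}{\Phi}+2\cK\;,\label{I3}\\
\dot B&=-6H(\rho+p)-(6H\Phi-P)\Sigma-(2H\Phi+P)\cK\;.\label{I4}
\end{align}
Equation \eqref{I1} follows from Eqs.~\eqref{KG} and \eqref{trace}. For Eq.~\eqref{I2}, note that $S_{vu}=\partial\cV/\partial x_{uv}$, so the KG equations give $\dot Q=-6HQ+\dot\cV-A\dot U$.\footnote{For the $\Box^{-2}R$ model, $E/H^2$ is proportional to the function $X$ of Ref.~\cite{GP}, where the corresponding case of Eq.~\eqref{I2} appears.} Next, Eqs.~\eqref{geom} and \eqref{KG} give $\dot D=6H^2-3HD-\Sigma+\cK$, and eliminating $6H^2$ with Eq.~\eqref{Fried} gives Eq.~\eqref{I3}. Finally, Eq.~\eqref{I4} follows by differentiating $B=6\Phi H^2-E-PD$ and using Eqs.~\eqref{KG}, \eqref{acc}, \eqref{I2} and this expression for $\dot D$.

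\subsubsection{The qualitative behavior of $U$}

We first show that the inequalities \eqref{IC} persist. Let $t_1$ be the supremum of the times up to which $U\geq0$ and $H>0$, and suppose that $t_1<t_*$. On $[t_i,t_1]$ we have, in this order:
\begin{enumerate}
\item $x_{vu},\dot x_{vu}\geq0$, by induction from Eq.~\eqref{KG}, and hence $\cV,A,Q,P\geq0$;
\item $\Phi\dot U\geq3P\geq0$, by Eq.~\eqref{I1};
\item $E\geq0$, by Eq.~\eqref{I2};
\item $D\geq0$, by Eq.~\eqref{I3};
\item $6\Phi H^2\geq2\rho>0$ and $R>0$, by Eqs.~\eqref{Fried} and \eqref{trace}.
\end{enumerate}
Thus $H(t_1)>0$, and the KG equation for $U$ gives $\dot U>0$ just after $t_1$. This contradicts the definition of $t_1$, so all these inequalities hold on $[t_i,t_*)$. In flat FLRW, $R>0$ is the inequality $\xi+2>0$ that was assumed in Ref.~\cite{GP}.

The functions $U$, $x_{vu}$, $\cV$ and $E$ are nondecreasing, and $\Phi$ is nonincreasing. For $t>t_i$ the functions $\dot U$, $U$, $x_{vu}$ and $\cV$ are strictly positive. So is $E$, because Eq.~\eqref{I2} can be written as
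\begin{equation}\label{Erel}
E'+6E=6\cV+AU'\;.
\end{equation}
In terms of $q\equiv-\Phi'/\Phi$, steps 2 and 4 say that
\begin{equation}\label{qb}
0\leq3q\leq U'\leq6\;,\qquad\text{hence}\qquad q\leq2\;,\qquad 0\leq q\,(6-U')\leq3\;.
\end{equation}

\subsubsection{The Friedmann equation}

Since $PD=\Phi H^2q(6-U')$, Eqs.~\eqref{Fried} and \eqref{qb} give the two-sided bound
\begin{equation}\label{two}
B+E\leq6\Phi H^2\leq2(B+E)\;.
\end{equation}
Moreover, Eq.~\eqref{I4} reads $B'=-6(\rho+p)-(6-q)\Phi\Sigma-(2+q)\Phi\cK$. Therefore
\begin{equation}\label{Bdec}
B'\leq-2B\;.
\end{equation}
This plays the role of the inequality in Wald's cosmic no-hair theorem \cite{Wald}, with the nondecreasing function $E$ in place of the cosmological constant.

Suppose that $N$ stays bounded as $t\to t_*$. By Eq.~\eqref{qb}, $U$ is bounded and $\Phi\geq c$. From $6\Phi(t_i)H^2\geq2\rho\geq c$ we get $H\geq c$, so $t_*$ is finite. By induction from Eq.~\eqref{KG}, all the $x_{vu}$ and $\dot x_{vu}$ are bounded. Then $E\leq\cV$ is bounded, and Eqs.~\eqref{qb}--\eqref{Bdec} bound $H$, $\Sigma$, $\dot U$ and $P$. The extrinsic curvature has squared norm $3H^2+\Sigma$, so the spatial metric stays between two positive multiples of its initial value. The solution then remains in a compact subset of the regular domain and can be continued, which is a contradiction. Hence $N\to\infty$.

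Since $E\geq c$ at late times, Eqs.~\eqref{two} and \eqref{Bdec} now give
\begin{equation}\label{nohair}
\frac{2\rho}{\Phi H^2}+\frac{\Sigma+\cK}{H^2}=O(e^{-2N})\;.
\end{equation}

\subsubsection{The asymptotic equation of state}

Define $y\equiv U'-4$ and $\zeta\equiv(A+Q)/(2\Phi H^2)\geq0$. By Eq.~\eqref{nohair}, the acceleration equation and the KG equation for $U$ become
\begin{align}
\xi&=\zeta+\tfrac12qy+O(e^{-2N})\;,\label{xi}\\
y'&=-3y+(2-y)\xi+O(e^{-2N})\;.\label{y1}
\end{align}
Inserting the first equation into the second,
\begin{equation}\label{y2}
y'=-\kappa y+(2-y)\zeta+O(e^{-2N})\;,\qquad\kappa\equiv3-\tfrac12q(6-U')\in\left[\tfrac32,3\right].
\end{equation}
Since $0\leq2-y\leq6$, it follows that $\liminf y\geq0$, and so $U\to\infty$.

We next show that the auxiliary fields vary slowly. At late times $x_{uv}\geq c$, so $S_{vu}=\cV_v/x_{uv}\leq C\cV$. Equations \eqref{KG} and \eqref{I1} then give
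\begin{equation}
\frac{d}{dt}(a^3\dot x_{vu})\leq Ca^3\cV\leq C\frac{d}{dt}(a^3\Phi\dot U)\;.
\end{equation}
Integrating, $\dot x_{vu}\leq C\Phi\dot U$, so $x_{vu}'$ is bounded. A positive nondecreasing function $f$ with bounded derivative satisfies
\begin{equation}\label{slow}
f(N+1)/f(N)\to1\;,
\end{equation}
whether it converges or diverges. Thus Eq.~\eqref{slow} holds for $U$ and for every $x_{vu}$.

Assume now that $A/\cV\to0$. The potential has degree at most one in each $x_{vu}$, so
\begin{equation}
0\leq(\log\cV)'\leq6A/\cV+\sum(\log x_{vu})'\;,
\end{equation}
and $\cV$ also satisfies Eq.~\eqref{slow}. For any fixed $L>0$, Eq.~\eqref{Erel} gives
\begin{equation}
E(N)\geq(1-e^{-6L})\,\cV(N-L)\;.
\end{equation}
Letting $N\to\infty$ and then $L\to\infty$, we obtain $E\sim\cV$, that is $Q/\cV\to0$. Then $\zeta\leq3(A+Q)/E\to0$. Equation \eqref{y2} gives $y\to0$, and Eq.~\eqref{xi} gives $\xi\to0$.

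Conversely, if $\xi\to0$, then $y\to0$ by Eq.~\eqref{y1} and $\zeta\to0$ by Eq.~\eqref{xi}. Since $\Phi H^2\leq C\cV$ by Eq.~\eqref{two}, this forces $A/\cV\to0$. Observing that $A=\sum_v(\bar w_v/w_v)\cV_v$, we have proved the following.

\begin{theorem}\label{th1}
Consider a theory \eqref{Lag} with weights \eqref{weights}, and a Bianchi I--VIII solution with initial conditions \eqref{IC}. The solution exists for all $N\geq N(t_i)$, with $H$, $R$ and $\Phi$ positive. Matter, shear and spatial scalar curvature decay as in Eq.~\eqref{nohair}, and $U\to\infty$. Moreover, $\weff\to-1$ if and only if $A/\cV\to0$.

In particular, $\weff\to-1$ whenever $\bar w_v/w_v\to0$ as $U\to\infty$ for all $v$, and hence in every polynomial model. For a single vertex, $\mathcal{L}=R-w(U)$, the condition $\bar w/w\to0$ is also necessary.
\end{theorem}

\subsection{Late-times behavior of the polynomial models}

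From now on the model is polynomial. We know that $\xi\to0$, $U'\to4$ and $U\sim4N$. We also have $c\leq A\leq k\cV/U$, and $\cV$ grows at most as a power of $N$.

\subsubsection{The approach to $\weff=-1$}

The functions $Z=H^2x_{vu}'$ and $Z=-H^2\Phi'$ satisfy
\begin{equation}\label{Z}
Z'=-(3-\xi)Z+S\;,
\end{equation}
with $S=S_{vu}$ and $S=A$ respectively. These sources are positive and nondecreasing, and they satisfy Eq.~\eqref{slow}. Choose $N_1$ such that $|\xi|\leq1$ for $N\geq N_1$. Then
\begin{equation}
\frac{Z(N)}{S(N)}=o(1)+\int_0^{N-N_1}ds\,\frac{S(N-s)}{S(N)}\exp\left[-\int_{N-s}^N(3-\xi)\right].
\end{equation}
The integrand is at most $e^{-2s}$ and tends to $e^{-3s}$, so $Z\sim S/3$. Thus
\begin{equation}\label{SR}
x_{vu}'\sim\frac{S_{vu}}{3H^2}\;,\qquad-\Phi'\sim\frac{A}{3H^2}\;.
\end{equation}
In particular $PD\leq6HP=O(A)=O(\cV/N)$. Equations \eqref{Fried} and \eqref{xi} now give
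\begin{equation}\label{key}
6\Phi H^2\sim\cV\;,\qquad q\sim\frac{2A}{\cV}\;,\qquad\xi\sim\frac{3(A+Q)}{\cV}\;.
\end{equation}
For the last relation we used that both $qy$ and $e^{-2N}$ are $o(A/\cV)$. Hence $\xi>0$ at late times, and $H$ is eventually increasing.

We claim that
\begin{equation}\label{rate}
Nx_{vu}'/x_{vu}=O(1)\;,\qquad\text{and}\qquad Nx_{vu}'/x_{vu}\to0\quad\text{if $x_{vu}$ is bounded}\;.
\end{equation}
Suppose that the first statement holds for the fields in $S_{vu}$. Then $S_{vu}'/S_{vu}=O(1/N)$, so $S_{vu}\geq cS_{vu}(N)$ on $[N/2,N]$. Since $H$ increases, Eq.~\eqref{SR} gives
\begin{equation}
x_{vu}(N)-x_{vu}(N/2)\geq cNx_{vu}'(N)\;.
\end{equation}
This proves both statements by induction.

By Eq.~\eqref{SR}, the contribution of an edge to $Q$ is
\begin{equation}\label{edge}
\dot x_{uv}\dot x_{vu}\sim\frac13\,\cV_u\,\frac{x_{vu}'}{x_{vu}}\;,
\end{equation}
where $u$ may be either endpoint. Therefore $Q=O(\cV/N)$, and $\xi$ and $\zeta$ are $O(1/N)$.

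We can now estimate the errors. The function $\epsilon=3Z/S-1$ obeys
\begin{equation}
\epsilon'=-(3-\xi+S'/S)\,\epsilon+\xi-S'/S\;,
\end{equation}
so $\epsilon=O(1/N)$. Similarly $y=O(1/N)$ by Eq.~\eqref{y2}, and $6\Phi H^2=\cV[1+O(1/N)]$ by Eq.~\eqref{Fried}. Fix a large $N_1$ and define a new time $\tau\equiv1+\int_{N_1}^NdN/(3H^2)$. Then
\begin{equation}\label{tau}
\frac{dx_{vu}}{d\tau}=S_{vu}\;,\qquad\frac{d\Phi}{d\tau}=-A\;,\qquad\frac{dU}{d\tau}=\frac{2\cV}{\Phi}\;,\qquad\text{each up to a factor }1+O(1/N)\;.
\end{equation}
Since $\Phi>0$ and $A\geq c$, it follows that
\begin{equation}\label{Aint}
\int A\,d\tau<\infty\;,\qquad\tau\ \text{is bounded}\;.
\end{equation}

\subsubsection{A lower bound}

To bound $\xi$ from below we must show that the vertices without a factor $U$ cannot dominate the potential. We prove that
\begin{equation}\label{VUA}
\cV\asymp UA=\sum_vk_v\cV_v\;.
\end{equation}
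Let $\hat U(\tau)$ be $U$ as a function of $\tau\geq1$, extended as a constant to $[0,1]$. It is positive and nondecreasing. Define fields $\hat x_{vu}$ by the recursion \eqref{xdef}, with $\hat U^{k_v}$ in place of $w_v$ and $\int_0^\tau$ in place of $\cG$. Both $x_{vu}$ and $\hat x_{vu}$ are positive at $\tau=1$, and by Eq.~\eqref{tau} and induction their derivatives are comparable. Hence
\begin{equation}\label{hat}
x_{vu}\asymp\hat x_{vu}\;.
\end{equation}

Consider a tree with $\ell$ vertices. By Eq.~\eqref{hat}, $\cV_v$ is comparable to an iterated integral with one time variable for each vertex. The vertex $v$ has time $\tau$, and the times decrease along every path that starts from $v$. Call a list $\pi=(z_1,\dots,z_\ell)$ of the vertices \emph{connected} if each of its initial segments spans a subtree. Sorting the times in decreasing order, we get
\begin{equation}
\cV_v\asymp\sum_{\pi\ \text{connected},\ z_1=v}I_\pi\;,\qquad
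I_\pi\equiv\int_{\tau=s_1>s_2>\dots>s_\ell>0}ds_2\cdots ds_\ell\,\prod_{j=1}^\ell\hat U(s_j)^{k_{z_j}}\;.
\end{equation}
Given a connected list $\pi$, let $z_l$ be its first vertex with $k_{z_l}\geq1$. The vertices $z_1,\dots,z_l$ span a subtree, so they can be reordered into a connected list that starts at $z_l$. Leaving the remaining vertices in place, we obtain a connected list $\tilde\pi$. All the other reordered vertices have $k_z=0$, so the integrand is multiplied by $[\hat U(s_1)/\hat U(s_l)]^{k_{z_l}}\geq1$. Thus $I_\pi\leq I_{\tilde\pi}\leq C\cV_{z_l}\leq CUA$. There are finitely many lists, and Eq.~\eqref{VUA} follows.

Equations \eqref{key} and \eqref{VUA} give $\xi\asymp q\asymp1/N$. In particular $\Phi\leq CN^{-\beta}$ for some $\beta>0$. Since $\cV\geq cN^k$,
\begin{equation}\label{Hlow}
H^2\geq cN^{k+\beta}\;.
\end{equation}

\subsubsection{The lifetime of the universe}

The remaining lifetime is $\int dN/H$. For $k\geq2$ it is finite by Eq.~\eqref{Hlow}. For $k=1$ we first show that
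\begin{equation}\label{div}
\int^\infty\frac{N\,dN}{H^2}=\infty\;.
\end{equation}
Suppose that the integral converges. A source made of bounded fields $x$ and at most one factor $U$ is $O(N)$, so by Eq.~\eqref{SR} and induction all the $x_{vu}$ are bounded. Then $A\asymp1$ and $\cV=UA+O(1)$, and Eq.~\eqref{key} gives $q\sim1/(2N)$. Hence $\Phi=N^{-1/2+o(1)}$ and $H^2=N^{3/2+o(1)}$, so the integral diverges, which is a contradiction.

If $\int dN/H$ were finite, the monotonicity of $H$ would make $N/H$ bounded. Then $N/H^2\leq C/H$ would be integrable, contrary to Eq.~\eqref{div}. We have thus obtained the following result.

\begin{theorem}\label{th2}
In every polynomial model, each solution of Theorem~\ref{th1} satisfies
\begin{equation}
-\frac CN\leq1+\weff\leq-\frac cN
\end{equation}
for large $N$, with $H\to\infty$ and $\Phi\to0$. If the degree is $k\geq2$, the scale factor diverges at a finite time $t_*$. If $k=1$, the solution exists for all $t\geq t_i$.
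\end{theorem}

\subsection{Late-times behavior of the models containing $R\Box^{-2}R$}

We now specialize to the theory \eqref{FF}, with $x_{vu}=\dot x_{vu}=0$ at $t_i$, and compute $\lim N\xi$. Let $n_0$ be the smallest $n$ with $b_n>0$, and set $n_0=\infty$ if there is none. The fields that occur in Eq.~\eqref{VFF} are nondecreasing and eventually bounded away from zero. By Eqs.~\eqref{tau} and \eqref{Aint}, they satisfy
\begin{equation}\label{facts}
W_j=O(1)\;,\qquad U_{j+1}\leq CU_j\;,\qquad U_j=O(1)\quad\text{for }j\geq n_0\;.
\end{equation}
The last bound uses $A\geq2b_{n_0}U_{n_0-1}$.

If $n_0=2$, all the fields $x$ are bounded. Then $\cV=b_2U^2+O(U)$ and $A=2b_2U+O(1)$, while $Q=o(\cV/N)$ by Eqs.~\eqref{rate} and \eqref{edge}. Equation \eqref{key} gives
\begin{equation}
\xi\sim\frac6U\sim\frac{3}{2N}\;.
\end{equation}

\subsection{Late-times behavior of the models led by $R\Box^{-3}R$}

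Whenever $n_0\geq3$ the degree is one, and we can write $\cV=UA+\cV_0$, where
\begin{equation}\label{V0}
\cV_0=\sum_nc_n\sum_{j=2}^nU_jW_{n-j}+\sum_nb_n\sum_{j=2}^{n-2}U_jU_{n-j}
\end{equation}
collects the vertices with $k_v=0$. Every edge has such a vertex as an endpoint, except the single edge of $R\,\cG^3R$. So Eqs.~\eqref{rate} and \eqref{edge} give
\begin{equation}\label{QV0}
Q=b_3\dot U_2^2+O(\cV_0/N)\;.
\end{equation}
If the field $U_2$ occurs, it satisfies $U_2'\sim U/(3H^2)$. Then $U_2=o(N)$ by Eq.~\eqref{Hlow}, and $U_2\to\infty$ by Eq.~\eqref{div}.

Let $n_0=3$. By Eq.~\eqref{facts}, $A\sim2b_3U_2$ and $\cV_0=O(U_2^2)=o(UU_2)$. Hence $\cV\sim2b_3UU_2$ and $q\sim1/(2N)$. Using $6\Phi H^2\sim\cV$, we find
\begin{equation}
(U_2^2)'\sim\frac{2\Phi}{b_3}\;,\qquad(N\Phi)'=(1-Nq)\Phi\sim\frac\Phi2\;.
\end{equation}
Since $U_2$ diverges, integration gives $U_2^2\sim4N\Phi/b_3$, and so $U_2'/U_2\sim1/(4N)$. Each vertex of $R\,\cG^3R$ has $\cV_u\sim\cV/2$, so Eqs.~\eqref{edge} and \eqref{QV0} give $Q\sim\cV/(24N)$. Finally, from Eq.~\eqref{key},
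\begin{equation}
\xi\sim3\left(\frac1{4N}+\frac1{24N}\right)=\frac{7}{8N}\;.
\end{equation}

\subsection{Late-times behavior of the remaining models}

Let $n_0\geq4$. It is enough to prove that
\begin{equation}\label{goal}
\cV_0=o(\cV)\;.
\end{equation}
Indeed, Eq.~\eqref{QV0} then gives $Q=o(\cV/N)$, and Eq.~\eqref{key} gives\footnote{For the $\Box^{-2}R$ model this agrees with the estimate $\xi\sim3/(V/W+U)$ of Ref.~\cite{GP}, in the notation used there.}
\begin{equation}
\xi\sim\frac3U\sim\frac{3}{4N}\;.
\end{equation}
If $n_0=\infty$, Eq.~\eqref{goal} is immediate, because $\cV_0=O(U_2)=o(N)$. Otherwise set $d\equiv n_0-2\geq2$. By Eq.~\eqref{facts}, $A\asymp U_{d+1}$, and all the other fields in $A$ are bounded.

\subsubsection{A bound on $\Phi U_d$}

We show that
\begin{equation}\label{PhiUd}
\Phi U_d\leq CA\;.
\end{equation}
Let $\delta$ be the formal derivative that obeys the Leibniz rule and Eq.~\eqref{tau} without errors:
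\begin{equation}
\delta U_j=U_{j-1}\ \ (j\geq2)\;,\qquad\delta W_j=W_{j-1}\;,\qquad\delta\Phi=-A\;,\qquad\delta U=2\cV/\Phi\;.
\end{equation}
For $0\leq i\leq d$ define
\begin{equation}\label{Yi}
Y_i\equiv\delta^i(\Phi U_d)=\Phi\,\delta^iU_d-\sum_{j=1}^i\binom ijU_{d-i+j}\left(\sum_nc_nW_{n-j}+2\sum_nb_nU_{n-j}\right).
\end{equation}
The first term is $\Phi U_{d-i}$ for $i<d$, and $2\cV$ for $i=d$. By Eq.~\eqref{facts}, $U_{d-i+j}\leq CU_j$, so every term in Eq.~\eqref{Yi} is $O(\cV)$. Each of them arises from $dY_{i-1}/d\tau$ with a relative error $O(1/N)$. Hence, by Eq.~\eqref{VUA},
\begin{equation}\label{dY}
\frac{dY_i}{d\tau}=Y_{i+1}+O(A)\qquad(0\leq i<d)\;,
\end{equation}
and the error is integrable by Eq.~\eqref{Aint}.

Using Eq.~\eqref{VFF} and the symmetry $j\leftrightarrow n-j$, the last function in the chain is
\begin{equation}
Y_d=\sum_nc_n\sum_{j=1}^n\left[2-\binom dj\right]U_jW_{n-j}
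+\sum_nb_n\sum_{j=1}^{n-1}\left[2-\binom dj-\binom d{n-j}\right]U_jU_{n-j}\;,
\end{equation}
where $\binom dj=0$ for $j>d$. Now $\binom dj\geq2$ for $1\leq j<d$, and $\binom dd=1$. A coefficient in the first sum can therefore be positive only if $j\geq d$. In the second sum it can be positive only if both indices are at least $d$ and one of them exceeds $d$. By Eq.~\eqref{facts}, this gives $Y_d\leq CU_dU_{d+1}$.

We integrate Eq.~\eqref{dY} repeatedly. Since $dU_{d+1}/d\tau\sim U_d$, the first integration gives $Y_{d-1}\leq CU_{d+1}^2\leq CA^2$. Since $A$ is nondecreasing and integrable, the second gives $Y_{d-2}\leq CA$. Any further integration preserves this bound, because $\tau$ is bounded. Thus $Y_0\leq CA$, which is Eq.~\eqref{PhiUd}.

\subsubsection{The asymptotic form of the potential}

By Eqs.~\eqref{key} and \eqref{VUA}, $H^2\asymp NA/\Phi$. Therefore
\begin{equation}
\eta\equiv\frac{\Phi U_d}{A^2}\asymp\frac{NU_{d+1}'}{U_{d+1}}\;.
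\end{equation}
If $A$ diverges, $\eta\to0$ by Eq.~\eqref{PhiUd}. If $A$ is bounded, $\eta\to0$ by Eq.~\eqref{rate}. The other fields in $A$ are bounded, so in both cases $NA'/A\to0$.

From $\cV\geq UA$ we also have $\limsup Nq\leq1/2$. Hence $N^{3/4}\Phi/A$ is eventually increasing. Integrating $U_2'\asymp\Phi/A$, we obtain
\begin{equation}\label{U2}
U_2\leq CN\Phi/A\;.
\end{equation}
Finally, Eq.~\eqref{hat} gives $U_j\asymp\int_0^\tau(\tau-s)^{j-2}\hat U(s)\,ds$ for $j\geq2$. These integrals are log-convex in $j$ by H\"older's inequality. So, for $n\geq n_0$ and $2\leq j\leq n-2$,
\begin{equation}
U_jU_{n-j}\leq CU_2U_{n-2}\leq CU_2U_d\;.
\end{equation}
Inserting this and Eq.~\eqref{U2} into Eq.~\eqref{V0} gives $\cV_0\leq CU_2U_d\leq C\eta NA=o(\cV)$. This proves Eq.~\eqref{goal}.

In all cases we have found $N\xi\to\alpha$, with $\alpha$ as in Eq.~\eqref{main}, and so $H=N^{\alpha+o(1)}$. To pass to cosmic time, note that $d(N/H)/dt=1-N\xi\to1-\alpha$. Thus $N/H\sim(1-\alpha)t$ if $\alpha<1$, and $N/H\sim(\alpha-1)(t_*-t)$ if $\alpha>1$. Integrating $d\log N/dt=H/N$ completes the proof of our last result.

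\begin{theorem}\label{th3}
In the theory \eqref{FF}, consider a solution of Theorem~\ref{th1} with $x_{vu}=\dot x_{vu}=0$ at $t_i$. Its equation of state satisfies Eq.~\eqref{main}, and its late-times behavior is:
\begin{center}
\begin{tabular}{c|c|c|c}
couplings & $\ \lim N(1+\weff)\ $ & $\log a$ & $H$\\ \hline
$b_2>0$ & $-1$ & $\ (t_*-t)^{-2+o(1)}\ $ & $\ (t_*-t)^{-3+o(1)}$\\
$b_2=0,\ b_3>0\ $ & $-7/12$ & $t^{8+o(1)}$ & $t^{7+o(1)}$\\
$b_2=b_3=0$ & $-1/2$ & $t^{4+o(1)}$ & $t^{3+o(1)}$
\end{tabular}
\end{center}
\end{theorem}

\section{Discussion and Conclusions}\label{section4}

We have shown that the limit $\weff\to-1$, argued in Ref.~\cite{GP} for three models in flat FLRW, holds in every polynomial theory of the form \eqref{Lag} and for all Bianchi types except IX. The positivity of $R$, the existence of the solution for all $N$ and the dilution of matter all follow from the field equations. The central step is the inequality $\Phi\dot U\geq3P$. It prevents $\Phi$ from vanishing at a finite scale factor, and it limits the term $PD$ to half of the Friedmann equation. The resulting isotropization contrasts with the anisotropic hair reported for the $RT$ model \cite{Zhou}, which does not belong to our class.

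Theorem~\ref{th1} also identifies the condition responsible for the limit. In Ref.~\cite{GP} it was attributed to the explicit presence of the divergent field $U$ in the field equations. What matters in our class is that the potential $\cV$ is positive and varies slowly with $U$. The bounded weight $w=\tanh U$ gives $\weff\to-1$, whereas $w=e^U$ does not. The DW model generates no such potential, and we make no claim about it.

Models with the same limiting equation of state can have different fates. Within the theory \eqref{FF}, any positive coefficient of $R\Box^{-2}R$ ends the universe at a finite time, whatever the other couplings are. Without this term the universe lasts forever. In particular, the finite-time singularity suggested in Ref.~\cite{Zhang} does not occur for $n=4,6,8$, or for any $n\geq3$ with the sign in Eq.~\eqref{FF}.

Our hypotheses on the signs are consistent with the known numerical evidence that other choices behave differently. In the $RR$ model, a sufficiently negative initial value of $U$ leads to path B of Refs.~\cite{Nersisyan,Amendola26}, with $\weff\to1/3$. For odd $n$, the sign adopted in Ref.~\cite{Zhang} is opposite to ours, and no such late-times behavior is found there. Our results concern homogeneous solutions of the classical equations and say nothing about inhomogeneous perturbations. Finally, for polynomial models outside the family \eqref{FF} we have determined the order of $1+\weff$ and the fate of the universe, but whether $N(1+\weff)$ always converges remains open.

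\end{document}
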